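\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\PP{\mathbb P}
\def\Fp{\bar{\mathbb F}_p}
\def\co{\mathcal O}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Connectedness of Kisin varieties]{An elementary proof of the Chen--Nie connectedness theorem for Kisin varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Nie proved that the Kisin variety of an absolutely irreducible $n$-dimensional mod $p$ Galois representation of a $p$-adic field $K$ is connected in two cases: when every component of the cocharacter has its last $n-1$ entries equal, and when $K$ is totally ramified and $n=3$. We prove both statements by one short induction on lattices, with no stratification and no classification of $\varphi$-modules. The proof also extends the second statement to a family of cocharacters in every rank.
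\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-adic field $K$ with residue field $k$, and a continuous representation $\bar\rho:\Gamma_K\to\GL_n(\FF)$ of its absolute Galois group over a finite field $\FF$ of characteristic $p$. For $p>2$, Kisin \cite{K} realized the finite flat models of $\bar\rho$ of a given type $\mu$ as the points of a projective scheme $C_\mu(\bar\rho)$. Following Pappas and Rapoport \cite{PR}, it is known as a \emph{Kisin variety}. Its connected components correspond to those of the generic fiber of a flat deformation ring of $\bar\rho$.

When $\bar\rho$ is absolutely irreducible, Kisin's conjecture \cite[2.4.16]{K} predicts that $C_\mu(\bar\rho)$ is connected. This is true for $e(K/\QQ_p)<p-1$ by Raynaud \cite{R}, and for $n=2$ by work of Kisin \cite{K}, Gee \cite{G}, Imai \cite{I} and Hellmann \cite{H}. Chen and Nie \cite{CN} showed that it is false in general, and proved it for two families in higher rank. The purpose of this paper is to give a simpler proof of their theorem.

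We begin with the group theoretic formulation, in which $p=2$ is allowed. Put $f=[k:\FF_p]$, $L=\Fp((u))$ and $\co=\Fp[[u]]$. Let $\varphi:L\to L$ be the $\Fp$-linear map $a(u)\mapsto a(u^p)$. For $G=\mathrm{Res}_{k|\FF_p}\GL_n$ we have $G(L)=\prod_{i\in\ZZ/f}\GL_n(L)$, with Frobenius $\sigma(g)_i=\varphi(g_{i+1})$. A dominant cocharacter is a tuple $\mu=(\mu_i)_{i\in\ZZ/f}$ with $\mu_i=(\mu_{i,1}\ge\dots\ge\mu_{i,n})\in\ZZ^n$. We write $|\cdot|$ for the sum of the entries of a vector. The relation $\lambda\le\mu$ means that, for each $i$, we have $|\lambda_i|=|\mu_i|$ and the partial sums of $\lambda_i$ are at most those of $\mu_i$. For $b\in G(L)$, the Kisin variety over $\Fp$ is the closed subvariety
\[
C_\mu(b)=\Big\{g\in G(L)/G(\co)\ \Big|\ g^{-1}b\sigma(g)\in\bigcup_{\lambda\le\mu}G(\co)u^\lambda G(\co)\Big\}
\]
of the affine Grassmannian, where $\lambda$ runs over dominant cocharacters. We identify varieties with their $\Fp$-points, so for Kisin varieties ``connected'' will mean geometrically connected.

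The $\varphi$-module of $b$ is the graded space $V=\bigoplus_{i\in\ZZ/f}V_i$, with $V_i=L^n$, together with the map
\[
\Phi:V\to V,\qquad (\Phi x)_i=b_i\,\varphi(x_{i+1}).
\]
The element $b$ is \emph{simple} if $0$ and $V$ are the only graded $L$-subspaces preserved by $\Phi$. For absolutely irreducible $\bar\rho$, the variety $C_\mu(\bar\rho)$ becomes $C_\mu(b)$ over $\Fp$ for a simple $b$; see \cite[\S1]{CN}.

\begin{thm*}[\ref{main}]
Let $b$ be simple and let $C_\mu(b)\neq\emptyset$. Then $C_\mu(b)$ is geometrically connected in each of the following cases:
\begin{enumerate}
\item $\mu_{i,2}=\dots=\mu_{i,n}$ for every $i\in\ZZ/f$;
\item $f=1$ (that is, $K$ is totally ramified), and at most one of the $n$ entries of $\mu$ lies strictly between the largest and the smallest.
\end{enumerate}
\end{thm*}

For $n=3$, the condition on $\mu$ in (2) always holds. So this contains the main theorem of \cite{CN}. As in that paper, a connectedness statement for flat deformation rings follows (Corollary \ref{deformation}).

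The proof in \cite{CN}, which is the only earlier one we know, starts from Caruso's classification of simple $\varphi$-modules \cite{C}. It then studies the semi-module strata of $C_\mu(b)$ by means of a Lang map. Case (1) requires a multi-copy variety, a dimension formula for its strata, and a combinatorial proof that only one stratum is a point. The case of $\GL_3$ requires a separate construction of chains of rational curves.

We use none of these steps. Instead we exploit the fact that $\Phi$ is \emph{linear} over $\Fp$. In both cases $C_\mu(b)$ is the set of lattices of a fixed degree that are preserved by two or three $\Fp$-linear operators. Simplicity of $b$ makes these operators jointly nilpotent on any quotient of two lattices that they preserve. One can therefore reach the points of $C_\mu(b)$ from a larger lattice by passing to one hyperplane at a time, and the hyperplanes available at each step form projective spaces.

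Several ingredients are classical. The description by lattices is Kisin's original one, and the use of their sums and intersections goes back to Raynaud \cite{R} and Caruso--Liu \cite{CL}. Our operator $\psi$ is a twisted Cartier operator. Its adjunction with Frobenius is familiar from the theory of $(\varphi,\Gamma)$-modules \cite{Co}. Lemma \ref{Phi} is a standard successive approximation, of the kind used in \cite{C}. For $f=1$, the final induction is a form of the connectedness of unipotent fixed loci in Grassmannians, due to Fogarty \cite{F} and Horrocks \cite{Ho}. Proper maps with connected fibers were also used for Kisin varieties in \cite{H}. What we add is the reduction of both cases to this setting, the joint nilpotence in Proposition \ref{nilpotent}, and the treatment of the grading for $f>1$. The proof of the theorem does not rely on any of these results.

Section \ref{lattices} describes $C_\mu(b)$ by linear operators, and Section \ref{nilpotence} proves their nilpotence. The theorem is proved in Section \ref{results}, and applied to deformation rings in Section \ref{application}.

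\section{Stable lattices and Kisin varieties}\label{lattices}

Until the end of \S\ref{proof}, we assume that $C:=C_\mu(b)$ is non-empty, and we fix one of the cases (1), (2) of the theorem. Multiplying $b_i$ by $u^{-\mu_{i,n}}$ and subtracting $\mu_{i,n}$ from the entries of $\mu_i$ affects neither $C$ nor the simplicity of $b$. So we assume $\mu_{i,n}=0$ for all $i$.

\subsection{Lattices}
A \emph{lattice} is a submodule $M=\bigoplus_iM_i$ of $V$ with $M_i=g_i\co^n$ for some $g\in G(L)$. Lattices are the points of $G(L)/G(\co)$. Define $\deg M\in\ZZ^f$ by $\deg_iM=-\val\det g_i$. Thus, if $N\subseteq M$,
\[
\dim_{\Fp}M_i/N_i=\deg_iM-\deg_iN.
\]
In the bases given by $g$, the matrix of $\Phi:V_{i+1}\to V_i$ is $A_i=g_i^{-1}b_i\varphi(g_{i+1})$. Let $\lambda_i(M)\in\ZZ^n$ list the exponents of its elementary divisors in decreasing order. Then $M\in C$ if and only if $\lambda(M)\le\mu$. Taking determinants gives
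\begin{equation}\label{det}
|\lambda_i(M)|=\val\det A_i=\deg_iM-p\deg_{i+1}M+\val\det b_i .
\end{equation}

\subsection{The operators}
Let $\kappa:L\to L$ be the Cartier operator
\[
\kappa\Big(\sum_ja_ju^j\Big)=\sum_ja_{pj+p-1}u^j .
\]
It is $\Fp$-linear, it preserves $\co$, and it fixes $u^{-1}$. Writing $\res$ for the coefficient of $u^{-1}$, we have
\begin{equation}\label{cartier}
\kappa(\varphi(a)c)=a\,\kappa(c),\qquad \res\kappa(c)=\res c\qquad(a,c\in L).
\end{equation}
In case (2), let $h\ge0$ be the largest entry of $\mu$, and define
\[
\psi:V\to V,\qquad \psi(x)=\kappa(u^hb^{-1}x),
\]
where $\kappa$ acts on each coordinate. Set
\[
S=\{u,\Phi\}\ \text{ in case (1)},\qquad S=\{u,\Phi,\psi\}\ \text{ in case (2)}.
\]
For a lattice $M$, put $SM=\sum_{s\in S}s(M)$. This is a graded $\Fp$-subspace of $V$. We call $M$ \emph{stable} if $SM\subseteq M$. The sum and the intersection of two stable lattices are stable. If $M$ is stable, then every graded $\Fp$-subspace between $SM$ and $M$ is a stable lattice.

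\begin{prop}\label{description}
There is a $d\in\ZZ^f$ such that $C$ is the set of stable lattices of degree $d$.
\end{prop}

\begin{proof}
Let $d$ be the degree of some point of $C$. The cyclic system $x_i=px_{i+1}$ has only the zero solution. So by \eqref{det}, a lattice $M$ has degree $d$ if and only if $\lambda=\lambda(M)$ satisfies $|\lambda_i|=|\mu_i|$ for all $i$. Let $M$ be such a lattice.

In both cases, the $j$-th partial sum of $\mu_i$ is $\min(j\mu_{i,1},|\mu_i|)$. Hence $\lambda\le\mu$ if and only if
\[
\lambda_{i,n}\ge0\quad\text{and}\quad\lambda_{i,1}\le\mu_{i,1}\qquad\text{for all }i.
\]
The first condition says that all $A_i$ have entries in $\co$, that is, $\Phi M\subseteq M$. In case (1) it implies the second, since $\mu_{i,1}=|\mu_i|$.

In case (2) we drop the index $i$. The second condition says that $u^hA^{-1}$ has entries in $\co$. Since $b^{-1}g=\varphi(g)A^{-1}$, we get from \eqref{cartier} that
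\[
\psi(gy)=g\,\kappa(u^hA^{-1}y)\qquad(y\in\co^n).
\]
For $c\in L$, we have $\kappa(c\co)\subseteq\co$ exactly when $c\in\co$, because otherwise $u^{-1}\in c\co$. So the second condition is equivalent to $\psi M\subseteq M$.
\end{proof}

\section{Nilpotence in simple $\varphi$-modules}\label{nilpotence}

In this section, $b$ is simple and $n\ge2$.

\begin{lem}\label{Phi}
If $\Phi$ preserves two lattices $N\subseteq M$, then it is nilpotent on $M/N$.
\end{lem}

\begin{proof}
It is enough to find $m$ with $\Phi^mM\subseteq uM$, for then $\Phi^{mj}M\subseteq u^jM$ for all $j$. If there is no such $m$, then $\Phi^f$ has an eigenvalue $c\in\Fp^\times$ on some $M_i/uM_i$. Put $T=c^{-1}\Phi^f$, and choose $x\in M_i\setminus uM_i$ with $Tx-x\in uM_i$. Then $T^{j+1}x-T^jx\in u^{p^{fj}}M_i$. So $T^jx$ converges to a vector $y\equiv x\pmod{uM_i}$ with $\Phi^fy=cy$. The $L$-span of $y,\Phi y,\dots,\Phi^{f-1}y$ is preserved by $\Phi$, and is the sum of one line in each $V_j$. This contradicts simplicity.
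\end{proof}

\begin{prop}\label{nilpotent}
If $N\subsetneq M$ are stable lattices, then $N+SM\ne M$.
\end{prop}

\begin{proof}
Put $Q=M/N$. We show that all sufficiently long words in $S$ vanish on $Q$; this rules out $Q=\sum_{s\in S}s(Q)$. Both $u$ and $\Phi$ are nilpotent on $Q$, and $\Phi u=u^p\Phi$. This settles case (1). Assume now that we are in case (2).

\medskip
\emph{Claim 1: $\psi$ is nilpotent on $Q$.}

Let $b^*=u^h\,{}^tb^{-1}$ and $\Phi^*=b^*\varphi$. For the standard bilinear form on $L^n$ we have $\Phi x\cdot\Phi^*y=u^h\varphi(x\cdot y)$. If $\Phi^*$ preserves an $L$-subspace $W$, then $\Phi^*W$ spans $W$, since $\Phi^*$ takes bases of $V$ to bases. So $\Phi$ preserves $W^\perp$. Hence $b^*$ is simple.

By \eqref{cartier}, $\res(\psi x\cdot y)=\res(x\cdot\Phi^*y)$. The annihilator of $M=g\co^n$ under the pairing $\res(x\cdot y)$ is the lattice $M^*={}^tg^{-1}\co^n$, and likewise for $N$. Thus $\Phi^*$ preserves $M^*\subseteq N^*$, and $\psi$ on $M/N$ is the transpose of $\Phi^*$ on $N^*/M^*$. Now apply Lemma \ref{Phi} to $b^*$.

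\medskip
\emph{Claim 2: for $l\ge0$, the word $\psi u^l\Phi$ acts on $Q$ as $0$ or as $u^j$ with $j>l$.}

By \eqref{cartier}, this word is multiplication by $\kappa(u^{h+l})$, which is $0$ or $u^j$ for some $j\ge0$. If $j\le l$, then $u^j=(\psi u^{l-j})u^j\Phi$. Iterating gives $u^j=(\psi u^{l-j})^mu^j\Phi^m$ for all $m$, so $u^j$ vanishes on $Q$.

\medskip
Give the letter $u$ weight $2$, and the letters $\Phi,\psi$ weight $1$. A word in which some $\psi$ stands to the left of some $\Phi$ contains a subword $\psi u^l\Phi$. By Claim 2, it acts on $Q$ as zero, or as a word with fewer letters $\Phi$ and no smaller weight. So it suffices to treat words of large weight in which every $\Phi$ stands to the left of every $\psi$. The relations $\Phi u=u^p\Phi$ and $u\psi=\psi u^p$ bring such a word to the form $u^a\Phi^r\psi^su^t$, again without lowering its weight. One of the four exponents is then large, so the word vanishes on $Q$.
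\end{proof}

\section{Main results}\label{results}

\subsection{}\label{proof}
We can now treat the two cases together.

\begin{thm}\label{main}
If $b$ is simple and $\mu$ is as in case {\rm(1)} or {\rm(2)}, then $C=C_\mu(b)$ is connected whenever it is non-empty.
\end{thm}

For $n=1$ a lattice is determined by its degree, so $C$ is a point. Let $n\ge2$, and let $d$ be as in Proposition \ref{description}. We prove a more precise statement, in which degrees are compared entry by entry.

\begin{prop}\label{induction}
For every stable lattice $P$ with $\deg P\ge d$, the set $C(P)=\{M\in C\mid M\subseteq P\}$ is non-empty and connected.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Any two points $M,M'\in C$ lie in the connected subset $C(M+M')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{induction}]
Put $c=\deg P-d$. The lattices in $C(P)$ contain $u^{|c|}P$. As $C$ is closed in the affine Grassmannian, $C(P)$ is a closed subvariety of a Grassmannian of $P/u^{|c|}P$. In particular it is projective.

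We use induction on $|c|$. If $c=0$, then $C(P)=\{P\}$ by Proposition \ref{description}. Suppose $c\neq0$, and let
\[
J=\{i\in\ZZ/f\mid c_i>0\text{ and }(SP)_i\ne P_i\}.
\]
For $i\in J$, let $\PP_i$ be the set of lattices obtained from $P$ by replacing $P_i$ with an $\Fp$-hyperplane of $P_i$ containing $(SP)_i$. This is a non-empty projective space. Each $P'\in\PP_i$ is stable and has $\deg P'\ge d$, so $C(P')$ is non-empty and connected by induction. Put
\[
C_i=\bigcup_{P'\in\PP_i}C(P')\subseteq C(P).
\]
The proposition follows from the next four claims.

\medskip
\emph{Claim 1: $J$ is non-empty.}

Suppose first that all $c_i$ are positive. For any $M\in C$ we have $P\cap M\subsetneq P$. So $SP\ne P$ by Proposition \ref{nilpotent}, and $J\ne\emptyset$.

Otherwise $f>1$, so we are in case (1), and there is an $i$ with $c_i>0=c_{i+1}$. Let $A_i$ be the matrix of $\Phi:P_{i+1}\to P_i$. By \eqref{det},
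\[
\val\det A_i=|\mu_i|+c_i-pc_{i+1}>0 .
\]
So $P_i/(SP)_i$, which is the cokernel of $A_i$ modulo $u$, is non-zero. Thus $i\in J$.

\medskip
\emph{Claim 2: the sets $C_i$, $i\in J$, cover $C(P)$.}

Let $M\in C(P)$. By Proposition \ref{nilpotent}, there is an $i$ such that $M_i+(SP)_i$ lies in a hyperplane of $P_i$. Then $c_i=\dim P_i/M_i>0$, so $i\in J$ and $M\in C_i$.

\medskip
\emph{Claim 3: each $C_i$ is connected.}

The incidence variety $Z=\{(M,P')\in C(P)\times\PP_i\mid M\subseteq P'\}$ is projective. So $Z\to\PP_i$ is a closed map to a connected space, and its fibers $C(P')$ are non-empty and connected. Hence $Z$ is connected, and so is its image $C_i$ in $C(P)$.

\medskip
\emph{Claim 4: $C_i\cap C_j\ne\emptyset$ for distinct $i,j\in J$.}

Take $P'\in\PP_i$ and $P''\in\PP_j$. The degree of the stable lattice $P'\cap P''$ is obtained from $\deg P$ by lowering the entries $i$ and $j$ by one. It is at least $d$, since $c_i,c_j>0$. By induction $C(P'\cap P'')$ is non-empty, and it lies in $C_i\cap C_j$.
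\end{proof}

\subsection{}
The counterexamples of Chen and Nie \cite[\S4.3]{CN} show that neither hypothesis in case (2) can be dropped. They give Kisin varieties with exactly two points, one for $f=1$ and $\mu=(2p-1,p,p,1)$, and one for $f=2$ and $\mu=((p+1,0,0),(p,p,0))$.

\section{Application to deformation spaces}\label{application}

The passage to deformation rings is the same as in \cite[\S5]{CN}, whose conventions we keep. Let $p>2$, and let $\bar\rho$ be flat and absolutely irreducible. Let $\nu=(\nu_\delta)$ be a minuscule Hodge type. Here $\delta$ runs over the embeddings $K\to\bar\QQ_p$, and $\nu_\delta=(1,\dots,1,0,\dots,0)\in\ZZ^n$ has $v_\delta$ entries equal to $1$. Let $R^{\mathrm{fl},\nu}$ be the quotient of the flat deformation ring of $\bar\rho$ of Hodge type $\nu$. Index the embeddings $k\to\Fp$ by $\ZZ/f$ as before, and let $\mu(\nu)_i$ be the sum of the $\nu_\delta$ over those $\delta$ which induce the embedding $i$.

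\begin{cor}\label{deformation}
If $\operatorname{Spec}R^{\mathrm{fl},\nu}[1/p]$ is non-empty, then it is connected in each of the following cases:
\begin{enumerate}
\item $\mu(\nu)_{i,2}=\dots=\mu(\nu)_{i,n}$ for every $i$;
\item $K$ is totally ramified, and any two of the $v_\delta$ that lie in $\{1,\dots,n-1\}$ differ by at most $1$.
\end{enumerate}
The condition on the $v_\delta$ in {\rm(2)} always holds for $n=3$.
\end{cor}

\begin{proof}
Let $b$ be the simple element attached to $\bar\rho$. By \cite[2.4.10]{K}, the connected components of $\operatorname{Spec}R^{\mathrm{fl},\nu}[1/p]$ correspond bijectively to those of the Kisin variety of $\bar\rho$ of type $\mu(\nu)$. Over $\Fp$ this variety is $C_{\mu(\nu)}(b)$. In case (2), the entries of $\mu(\nu)$ drop in at most two places, and these are adjacent. So Theorem \ref{main} applies in both cases.
\end{proof}

\begin{thebibliography}{99}

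\bibitem{C} X. Caruso, \emph{Sur la classification de quelques $\phi$-modules simples}, Mosc. Math. J. \textbf{9} (2009); arXiv:0807.1719.

\bibitem{CL} X. Caruso and T. Liu, \emph{Quasi-semi-stable representations}, Bull. Soc. Math. France \textbf{137} (2009); arXiv:0709.2118.

\bibitem{CN} M. Chen and S. Nie, \emph{Connectedness of Kisin varieties associated to absolutely irreducible Galois representations}, J. Reine Angew. Math. \textbf{785} (2022); arXiv:2007.06861. Section numbers refer to the arXiv version.

\bibitem{Co} P. Colmez, \emph{$(\varphi,\Gamma)$-modules et repr\'esentations du mirabolique de $\GL_2(\QQ_p)$}, Ast\'erisque \textbf{330} (2010).

\bibitem{F} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968).

\bibitem{G} T. Gee, \emph{A modularity lifting theorem for weight two Hilbert modular forms}, Math. Res. Lett. \textbf{13} (2006).

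\bibitem{H} E. Hellmann, \emph{Connectedness of Kisin varieties for $\GL_2$}, Adv. Math. \textbf{228} (2011); arXiv:1008.3071.

\bibitem{Ho} G. Horrocks, \emph{Fixed point schemes of additive group actions}, Topology \textbf{8} (1969).

\bibitem{I} N. Imai, \emph{On the connected components of moduli spaces of finite flat models}, Amer. J. Math. \textbf{132} (2010); arXiv:0801.1948.

\bibitem{K} M. Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. (2) \textbf{170} (2009), 1085--1180.

\bibitem{PR} G. Pappas and M. Rapoport, \emph{$\Phi$-modules and coefficient spaces}, Mosc. Math. J. \textbf{9} (2009); arXiv:0811.1170.

\bibitem{R} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974).

\end{thebibliography}

\end{document}
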